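\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.2cm]{geometry}
\usepackage[colorlinks=true]{hyperref}
\newcommand{\E}{\mathbb{E}}
\newcommand{\pr}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\cc}{\mathsf{c}}
\newcommand{\pp}{\mathsf{p}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\sM}{\mathsf{M}}
\newcommand{\sV}{\mathsf{V}}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\title{\bf How many leaves carry the leaf-growth measure,\\ and how heavy is the heaviest?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
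\maketitle
\vspace{-1.5cm}

\begin{abstract}
Caraceni, Curien and Stephenson proved that the leaf-growth measure of a uniform binary tree of size $n$ is essentially carried by $n^{\gamma+o(1)}$ leaves, where $\gamma=3(2-\sqrt3)$. We replace this estimate by an asymptotic equivalent, for every prescribed fraction of the mass. For instance, the least number of leaves carrying half of the mass is equivalent to
$$\mathcal Z\, n^{\gamma}/\sqrt{\log n},$$
where $\mathcal Z$ is random. We also answer the two questions of these authors on the masses in a typical tree. We determine the quenched multifractal spectrum, with sharp asymptotics throughout its interior. We then prove that the largest mass, multiplied by $n^{s_*}(\log n)^{3/(2q_*)}$, converges in law to a randomly scaled Fr\'echet variable, where $s_*\approx0.435$ and $q_*\approx4.3$.
\end{abstract}

\section{Introduction}

Some random structures can be built one piece at a time while remaining exactly uniform at every stage. Let $\tau_n$ be a uniform plane binary tree of \textbf{size} $n$, that is, with $n$ internal vertices and $n+1$ leaves. Luczak and Winkler \cite{LW04} showed that $\tau_{n+1}$ can be obtained by giving two children to a suitably chosen random leaf of $\tau_n$, and Caraceni and Stauffer \cite{CS20} found an explicit rule for choosing it. Start from the root and, at a vertex whose two subtrees have sizes $a$ and $b$, enter the first one with probability
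$$\mathsf C(a,b)=\frac{(a+1)(2a+1)(a+3b+3)}{(a+b+1)(a+b+2)(2a+2b+3)}.$$
The law $\nu_n$ of the leaf so reached, given $\tau_n$, is the \emph{leaf-growth measure}.

\paragraph{The size of the support.}
For $\eta\in(0,1)$, let $N_n(\eta)$ be the least cardinality of a set of leaves with $\nu_n$-mass at least $\eta$. The main theorem of Caraceni, Curien and Stephenson \cite[Theorem 1.1]{CCS} states that $\nu_n$ concentrates on leaves of mass $n^{-\gamma+o(1)}$, with $\gamma=3(2-\sqrt3)$. Thus $N_n(\eta)=n^{\gamma+o(1)}$ in probability. Our first result identifies the factor $n^{o(1)}$.

Set $\cc(x)=x^2(3-2x)$ and $\pp(x)=(x(1-x))^{-3/2}$. For $q\in\R$, let $\psi(q)<2q-\frac12$ be the unique solution of
\begin{equation}\label{eq:psi}
\int_0^1\big(\cc(x)^qx^{-\psi(q)}-x\big)\pp(x)\,\dd x=0 .
\end{equation}
This is the exponent $\beta(q-1)$ of \cite{CCS}. It is analytic and strictly concave, with $\psi(1)=0$ and $\psi'(1)=\gamma$. We put
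$$\sigma_q^2=-\psi''(q),\qquad \sigma^2=\sigma_1^2\approx0.277,\qquad \omega=\frac12-\frac{\psi'''(1)}{6\sigma^2},$$
and write $\Phi$ for the standard normal distribution function. Convergence in probability or in $L^1$ towards a random limit refers to the classical coupling of the trees $\tau_n$ recalled in Section~\ref{sec:embed} (which is not the leaf-growth coupling).

\begin{thm}[Size of the support]\label{thm:support}
There is a non-constant random variable $\mathcal Z\in(0,\infty)$ such that, for every $\eta\in(0,1)$ and with $x=\Phi^{-1}(\eta)$,
$$\frac{\sqrt{\log n}}{n^{\gamma}\,e^{\sigma x\sqrt{\log n}}}\;N_n(\eta)\xrightarrow[n\to\infty]{\pr}\mathcal Z\,e^{-\omega x^2}.$$
Moreover, $\nu_n\big(\{l:\nu_n(l)\geq n^{-\gamma}e^{-\sigma x\sqrt{\log n}}\}\big)\to\Phi(x)$ in probability.
\end{thm}

In particular, the total mass of the $\lfloor n^\gamma\rfloor$ heaviest leaves tends to $1/2$.

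\paragraph{The quenched multifractal spectrum.}
Let $Z_n(q)=\sum_l\nu_n(l)^q$. By \cite[Theorem 1.2]{CCS}, we have $\E Z_n(q)=n^{-\psi(q)+o(1)}$. We improve this in Proposition~\ref{prop:annealed} to
$$\E Z_n(q)=\Theta(q)\,n^{-\psi(q)}\big(1+O(n^{-\delta})\big),\qquad q\in\R,$$
with $\Theta(q)>0$ and $\delta=\delta(q)>0$. Two questions about a \emph{typical} tree are left open in \cite[Remark 4.3]{CCS}. Is the weight of the leaves of mass about $n^{-s}$ governed by an exponent dual to $\psi$? Does the largest mass have an exponent? Both answers involve
$$s_*=\max_{q>0}\frac{\psi(q)}q,$$
which is attained at a unique point $q_*>1$. Numerically, $q_*\approx4.3$ and $s_*\approx0.435$.

\begin{thm}[Quenched spectrum]\label{thm:spectrum}
For $q<q_*$, the variable $n^{\psi(q)}Z_n(q)$ converges in $L^1$ to $\Theta(q)W(q)$, where $W(q)>0$ almost surely and $\E W(q)=1$. Every $s\in(s_*,2)$ equals $\psi'(q)$ for a unique $q<q_*$. Setting $f(s)=qs-\psi(q)$, we have for all $0<a<b$
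$$\frac{\sqrt{\log n}}{n^{f(s)}}\;\#\{l: an^{-s}\leq\nu_n(l)\leq bn^{-s}\}\xrightarrow[n\to\infty]{L^1}\frac{\Theta(q)W(q)}{\sigma_q\sqrt{2\pi}}\int_a^b\frac{\dd y}{y^{q+1}}.$$
\end{thm}

\begin{thm}[The heaviest leaves]\label{thm:max}
There are a constant $c_*\in(0,\infty)$ and a random variable $D\in(0,\infty)$, the limit of a derivative martingale, such that for all $y>0$
$$\lim_{n\to\infty}\pr\Big(n^{s_*}(\log n)^{3/(2q_*)}\max_l\nu_n(l)\leq y\Big)=\E\big[\exp(-c_*Dy^{-q_*})\big].$$
Moreover, the point process of the rescaled masses $n^{s_*}(\log n)^{3/(2q_*)}\nu_n(l)$ converges in law for the vague topology on $(0,\infty]$.
\end{thm}

Every leaf has mass at least $1/((n+1)(2n+1))$, so the spectrum is exactly $[s_*,2]$. The expected duality $\psi(q)=\inf_{s_*<s<2}(qs-f(s))$ holds if and only if $q\leq q_*$. For $q>q_*$, the bounds $\max_l\nu_n(l)^q\leq Z_n(q)\leq Z_n(q_*)^{q/q_*}$ give $Z_n(q)=n^{-qs_*+o(1)}$ in probability, so the annealed moments are then dominated by rare trees.

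\paragraph{Related work and methods.}
Leaf growth has been extended to other trees by Fleurat \cite{Fle24} and to the continuum by Curien, Fleurat and Twigt \cite{CFT25}. These works construct growth processes, whereas we study the masses at a fixed size. We use the representation of $\tau_n$ as a beta-splitting tree \cite{Ald96} sampled from a homogeneous fragmentation; see \cite{HPW09,CMS26} for other uses of such representations. The fragmentation contains a branching random walk, an idea exploited in \cite{BR05}.

For a branching random walk at a \emph{fixed generation}, local limit theorems are due to Biggins \cite{Big92}, and Edgeworth expansions can be found in \cite{GK17}. The limit laws of the minimum and of the extremal process are due to A\"id\'ekon \cite{Aid13} and Madaule \cite{Mad17}. Theorem~\ref{thm:support} is also an analogue of Strassen's expansion for product measures \cite{Str62}. These results do not apply directly here. The leaves of $\tau_n$ lie near a stopping line spread over many generations, and their masses differ from the continuum weights by factors that do not tend to $1$.

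In Section~\ref{sec:brw} we bound these factors by a variable that is independent of the tagged fragment. Section~\ref{sec:annealed} solves the annealed recursion by renewal theory, and Section~\ref{sec:quenched} proves Theorems~\ref{thm:support} and~\ref{thm:spectrum}. Section~\ref{sec:max} proves Theorem~\ref{thm:max} by adapting A\"id\'ekon's strategy, with the help of a two-dimensional ballot estimate proved in the Appendix.

\section{A branching random walk behind the leaf-growth measure}\label{sec:brw}

Throughout, $t=\log n$, and $C$ is a constant that may change from line to line. We take $n\geq3$, since smaller sizes only affect constants.

\subsection{Embedding in a fragmentation}\label{sec:embed}

Put $w(n)=(n+1)(2n+1)$. If $n=a+b+1$, then $\mathsf C(a,b)=\frac{w(a)}{w(n)}(3-\frac{2a}n)$. For a vertex $v$ of a tree $\tau$ of size $n$, let $n_v$ be the size of the subtree rooted at $v$. Define
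$$S(v)=S_\tau(v)=\sum\log\big(3-2n_{\rm child}/n_{\rm parent}\big),$$
the sum being over the edges between the root and $v$. The leaves above $v$ then have total mass
\begin{equation}\label{eq:mass}
e^{S(v)}\,w(n_v)/w(n).
\end{equation}
In particular $0\leq S\leq\log w(n)$. Note also that $S$ increases along ancestral lines.

Let $\Pi$ be the homogeneous fragmentation of $\{0,1,2,\dots\}$, without erosion, in which a block splits into two blocks of relative frequencies $(x,1-x)$, $x\geq\frac12$, at rate $\pp(x)\dd x$; see \cite[Chapter~3]{Ber06}. In its restriction to $\{0,\dots,n\}$, a block splits into two given parts of cardinalities $a+1$ and $b+1$ at rate $\mathrm B(a+\frac12,b+\frac12)$. For fixed $a+b$, the quantity $\binom{a+b+2}{a+1}\mathrm B(a+\frac12,b+\frac12)$ is proportional to the product of the $a$th and $b$th Catalan numbers. Hence the genealogical tree of the restriction, ordered by fair coins, is uniform. We take it as $\tau_n$. Its leaves are exchangeably labelled $0,\dots,n$.

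We use the following standard description of the spine leading to the leaf $0$ \cite{Ber06,GP05,HPW09}.
\begin{itemize}
\item The block of $0$ has frequency $e^{-\xi}$, where $\xi$ is a driftless subordinator with L\'evy measure $\Lambda(\dd y)=e^{-y/2}(1-e^{-y})^{-3/2}\dd y$.
\item After enlarging the probability space, there are i.i.d.\ uniform variables $U=(U_i)_{i\geq1}$, independent of $\xi$, such that $i$ stays in this block as long as $U_i<e^{-\xi}$.
\item Given $(\xi,U)$, the subtrees of $\tau_n$ hanging off the spine are independent and uniform with their respective sizes.
\end{itemize}

Follow each integer until the frequency of its block first drops below $1/e$, and call $\cU_1$ the resulting family of blocks. Repeating this inside each block, with relative frequencies, defines $\cU_2,\cU_3,\dots$. Let $\cG_k$ be the history of $\Pi$ up to $\cU_k$. For a block $u$, let $e^{-X_u}$ be its frequency. Let $Y_u$ be the sum of
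$$g(y)=\log(3-2e^{-y})$$
over all jumps $y$ of minus the log-frequency along its ancestry. By the branching property at stopping lines \cite[Chapter 3]{Ber06}, given $\cG_k$ the blocks of $\cU_k$ evolve as independent copies of $\Pi$. Thus $(X_u,Y_u)$ is a branching random walk. The blocks containing $0$ give a random walk $(X_k,Y_k)_{k\geq0}$, which is a function of $\xi$. By size-biasing,
\begin{equation}\label{eq:mto}
\E\sum_{u\in\cU_k}F(\text{ancestral path of }u)=\E\big[e^{X_k}F\big((X_i,Y_i)_{i\leq k}\big)\big].
\end{equation}

We have $X_1>1$, so \emph{a unit interval contains at most one $X_k$}. Since $g(y)\leq\min(2y,\log3)$, we also have $0\leq Y_1\leq4$. The Laplace exponent of $\xi$ is $2\sqrt\pi\,\Gamma(z+\frac12)/\Gamma(z)$, so its potential density is $\frac1{2\pi}(1-e^{-x})^{-1/2}$. By the compensation formula,
\begin{equation}\label{eq:density}
\pr(X_1-1\in\dd y)\leq C(1+y^{-1/2})e^{-y/2}\dd y .
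\end{equation}
Finally, given the path before it, the last jump of a step has a positive density on $(1,\infty)$. As $g$ is strictly concave, no non-trivial linear combination of $X_1$ and $Y_1$ is supported by a translate of a lattice.

\subsection{The exponents}

Set $\lambda(q)=2q-\psi(q)>\frac12$. Equation \eqref{eq:psi} reads $\int(e^{qg(y)-(\lambda(q)-1)y}-1)\Lambda(\dd y)=0$. Under the corresponding exponential change of measure, $\xi$ is still a non-zero subordinator, so it passes $1$ in finite time. Hence
\begin{equation}\label{eq:tilt}
\E\big[e^{qY_1-(\lambda(q)-1)X_1}\big]=1 .
\end{equation}
Let $\pr_q$ be the law of the walk whose steps are biased by this density. By \eqref{eq:density}, the steps have some exponential moments under $\pr_q$. The implicit function theorem shows that $\lambda$ extends analytically to a complex neighbourhood of each real $q$, and that
$$\lambda'(q)=\frac{\E_qY_1}{\E_qX_1}>0,\qquad \lambda''(q)=\frac{\E_q[(Y_1-\lambda'(q)X_1)^2]}{\E_qX_1}=\sigma_q^2>0 .$$
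The values $\psi(1)=0$ and $\psi'(1)=\int\cc\,\pp\log\cc\,/\int\cc\,\pp\log x=\gamma$ follow from \eqref{eq:psi}, the last ratio being computed in \cite{CCS}.

\begin{lem}\label{lem:exponents}
The function $\psi(q)/q$ has a unique maximiser $q_*$ on $(0,\infty)$. It satisfies $q_*>1$ and $q_*\lambda'(q_*)=\lambda(q_*)>2$. The map $\psi'$ is a bijection from $(-\infty,q_*)$ onto $(s_*,2)$. If $q<q_*$, then for $p>1$ close enough to $1$,
\begin{equation}\label{eq:rho}
\rho:=\E\sum_{u\in\cU_1}e^{p(qY_u-\lambda(q)X_u)}<1 .
\end{equation}
\end{lem}

\begin{proof}
For $s\in(0,1)$ we have $\cc(x)x^{-s}>1$ on some interval $(x_0,1)$. Thus $\int((\cc(x)x^{-s})^q-x)\pp(x)\dd x\to+\infty$, and $\psi(q)<sq$ for large $q$. Since $\psi(1)=0<\psi'(1)$, the function $\psi(q)/q$ attains a positive maximum at some $q_*>1$. There $q\psi'-\psi=\lambda-q\lambda'$ vanishes. This last function is strictly decreasing on $[0,\infty)$ and positive on $(-\infty,0]$. So $q_*$ is unique, and $\lambda>q\lambda'$ for all $q<q_*$. Also $\lambda(q_*)>\lambda(1)=2$. As $\lambda$ is convex, increasing and bounded below, $\lambda'(-\infty)=0$, which gives the range of $\psi'$. Finally, $\lambda(q)>q\lambda'(q)$ implies $p\lambda(q)>\lambda(pq)$ for $p$ slightly above $1$. Then \eqref{eq:rho} follows from \eqref{eq:mto} and \eqref{eq:tilt}.
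\end{proof}

\subsection{Comparing discrete and continuous weights}

Let $v_k$ be the vertex of the spine whose leaves are the elements of $\{0,\dots,n\}$ in the block of $\cU_k$ containing $0$, and let $A_k=n_{v_k}$. Given $\xi$, the variable $A_k$ is binomial with parameters $(n,e^{-X_k})$, so $\E[\frac{n+1}{A_k+1}\mid\xi]\leq e^{X_k}$. By Jensen's inequality and \eqref{eq:density},
\begin{equation}\label{eq:negmom}
\sup_n\E\Big[\Big(\frac{n+1}{A_k+1}\Big)^{a}\Big]<\infty\qquad\text{for all }a<\tfrac12\text{ and }k\geq 0 .
\end{equation}
For an integer $0\leq K\leq t$, let $\kappa_K$ be the last $k$ with $X_k\leq t-K$, and put $\kappa=\kappa_0$. We write $S(0)$ for the value of $S$ at the leaf labelled $0$.

\begin{lem}\label{lem:compare}
There are random variables $R_{n,K}\leq R:=R_{n,0}$, depending only on $U$, such that $|S(0)-Y_\kappa|\leq R$ and, for all $k\leq\kappa_K$,
$$\max\Big(|S(v_k)-Y_k|,\ |S(v_{k+1})-Y_{k+1}|,\ \Big|\log\frac{n+1}{A_k+1}-X_k\Big|\Big)\leq R_{n,K}.$$
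For all $\theta,p\geq1$, they satisfy $\sup_n\E e^{\theta R}<\infty$ and $\|R_{n,K}\|_p\leq C_pe^{-K/3}$.
\end{lem}

\begin{proof}
Let $A(x)=\#\{1\leq i\leq n:nU_i\leq x\}$, so that the sizes along the spine are the values of $A(ne^{-\xi})$. With a large constant $C_0$, set
$$\varepsilon_j=e^{-j}\Big(1+\sup_{x\leq e^{j+1}\wedge n}|A(x)-x|\Big),\qquad R_{n,K}=C_0\sum_{K\leq j\leq t}(j+1)\varepsilon_j .$$
Condition on the binomial variable $A(e^{j+1}\wedge n)$ and apply the Dvoretzky--Kiefer--Wolfowitz inequality. This gives $\E\exp(\theta e^{j/2}\varepsilon_j)\leq C_\theta$ for every $\theta$, uniformly in $j\leq t$. The moment bounds follow from the inequalities of Jensen and Minkowski.

Fix $k\leq\kappa$, and put $m=ne^{-X_k}$ and $j=\lfloor\log m\rfloor$. Distinct values of $k$ give distinct values of $j$. We claim that
\begin{equation}\label{eq:onestep}
\big|\big(S(v_{k+1})-S(v_k)\big)-(Y_{k+1}-Y_k)\big|\leq C(j+1)\varepsilon_j .
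\end{equation}
If $\varepsilon_j>\frac1{10}$, this holds because both increments lie between $0$ and $4+\log w(A(m))\leq C(j+1+\varepsilon_j)$.

Otherwise, $|\log A(x)-\log x|\leq C\varepsilon_j$ on $[m/e,m]$. Let $y_i$ be the jumps of $\xi$ during this step, except the last one, and let $y_i'$ be the simultaneous jumps of $-\log A(ne^{-\xi})$. Then $\sum y_i\leq1$, while $|\sum(y_i-y_i')|$ and every $|y_i-y_i'|$ are at most $C\varepsilon_j$. Since $|g'(y)-2|\leq6y$,
$$\Big|\sum_i\big(g(y_i)-g(y_i')\big)\Big|\leq2\Big|\sum_i(y_i-y_i')\Big|+6\sum_i(y_i+y_i')|y_i-y_i'|\leq C\varepsilon_j .$$
The last jump takes $ne^{-\xi}$ from some $x\in[m/e,m]$ to some $x'<x$, and $|A(x')/A(x)-x'/x|\leq C\varepsilon_j$. As $r\mapsto\log(3-2r)$ is Lipschitz on $[0,1]$, this proves \eqref{eq:onestep}.

Summing \eqref{eq:onestep} gives the bounds on $S(v_k)$ and $S(v_{k+1})$. The same two cases show that $|\log(A(m)+1)-\log m|\leq C(j+1)\varepsilon_j$, which gives the bound on $A_k$. Finally $A_{\kappa+1}\leq A(1)\leq\varepsilon_0$. Hence $S(0)-S(v_{\kappa+1})$ and $Y_{\kappa+1}-Y_\kappa$ both lie in $[0,C\varepsilon_0]$.
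\end{proof}

In particular, $S(v_k)\leq4k+R$ for every $k$. For $u\in\cU_k$, let $\pi_u$ be the proportion of the $n+1$ leaves that belong to $u$. If $\pi_u>0$, these are the leaves above a vertex $v_u$, and we put $n_u=n_{v_u}$. Terms involving $v_u$ are taken to be zero when $\pi_u=0$.

\begin{lem}\label{lem:first}
Fix $k$. Suppose that $|F_n(\pi,s)|\leq C\pi^ae^{Cs}$ for some $a>\frac12$, and that $F_n(\pi_n,s_n)\to F(\pi,s)$ whenever $(\pi_n,s_n)\to(\pi,s)$ with $\pi>0$. Then
$$\E\sum_{u\in\cU_k}\big|F_n(\pi_u,S(v_u))-F(e^{-X_u},Y_u)\big|\longrightarrow0 .$$
\end{lem}

\begin{proof}
Each term tends to $0$ in probability, by Lemma~\ref{lem:compare} and exchangeability. By generalised dominated convergence, it suffices to show that $\E\sum_u\pi_u^ae^{CS(v_u)}$ tends to $\E\sum_ue^{-aX_u+CY_u}<\infty$. By exchangeability, the former equals $\E[(\frac{n+1}{A_k+1})^{1-a}e^{CS(v_k)}]$. The integrand is uniformly integrable, by \eqref{eq:negmom} and $S(v_k)\leq4k+R$. We conclude with \eqref{eq:mto}.
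\end{proof}

\section{Annealed asymptotics}\label{sec:annealed}

In this section $q\in\R$ is fixed, $\lambda=\lambda(q)$, and $\zeta$ is a complex variable. For $\zeta$ near $q$, set $\mathfrak m(\zeta)=\E[X_1e^{\zeta Y_1-(\lambda(\zeta)-1)X_1}]$. This function is analytic, and $\mathfrak m(q)=\E_qX_1$.

\begin{lem}\label{lem:renewal}
For every small $\varepsilon>0$ and every $\theta_0>0$ there is $\delta>0$ such that, for $\zeta=q+i\theta$ with $\theta\in[-\theta_0,\theta_0]$, we have on $[0,\infty)$
$$\sum_{k\geq0}\E[e^{\zeta Y_k};X_k\in\dd x]=\one_{|\theta|\leq\varepsilon}\frac{e^{(\lambda(\zeta)-1)x}}{\mathfrak m(\zeta)}\dd x+\varrho_\theta(\dd x),\qquad\int e^{-(\lambda-1-\delta)x}|\varrho_\theta|(\dd x)\leq C .$$
\end{lem}

\begin{proof}
Let $M(z,\theta)=\E_q[e^{i\theta Y_1-zX_1}]$ for $-\delta_0\leq\Re z\leq1$, where $0<\delta_0<\lambda-\frac12$. By \eqref{eq:density}, $M$ is on each vertical line the Fourier transform of a function bounded in $L^1\cap L^{3/2}$. So $M$ is bounded in $L^3$ on these lines, by Hausdorff--Young. It also tends to $0$ as $|\Im z|\to\infty$, uniformly for $|\theta|\leq\theta_0$, by Riemann--Lebesgue and compactness.

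The terms $k\leq2$ can be put in $\varrho_\theta$. After multiplication by $e^{-(\lambda-1)x}$, the sum of the others has density
$$\frac1{2\pi i}\int_{\Re z=1}\frac{M(z,\theta)^3}{1-M(z,\theta)}\,e^{zx}\dd z .$$
By the non-lattice property, the only solution of $M=1$ with $\Re z\geq0$ is $(0,0)$. Near it, the solutions are the simple zeros $z=\lambda(q+i\theta)-\lambda$. By compactness, for $|\theta|\leq\varepsilon$ we can move the contour to a fixed line in $\{\Re z<0\}$, crossing only this pole. For $\varepsilon\leq|\theta|\leq\theta_0$ we can move it to another such line without crossing any pole. The residue is the main term, and the remaining integral is uniformly exponentially small in $x$.
\end{proof}

\begin{prop}\label{prop:annealed}
There is a function $\Theta$, analytic near $q$ and with $\Theta(q)>0$, with the following property. For every small $\varepsilon>0$ and every $\theta_0$ there is $\delta>0$ such that, uniformly for $\zeta=q+i\theta$ with $|\theta|\leq\theta_0$,
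$$\E Z_n(\zeta)=\one_{|\theta|\leq\varepsilon}\,\Theta(\zeta)\,n^{-\psi(\zeta)}+O(n^{-\psi(q)-\delta}).$$
\end{prop}

\begin{proof}
By \eqref{eq:mass}, $\E Z_n(\zeta)=(n+1)w(n)^{-\zeta}e_n$, where $e_n=e_n(\zeta)=\E e^{\zeta S(0)}$. Put $\bar F(r)=\pr(X_1>r)\leq Ce^{-r/2}$. Since $R$ is independent of the walk, Lemma~\ref{lem:compare} gives
\begin{equation}\label{eq:apriori}
e_n(q)\asymp\E e^{qY_\kappa}=\sum_k\E_q\big[e^{(\lambda-1)X_k}\bar F(t-X_k);X_k\leq t\big]\asymp n^{\lambda-1}.
\end{equation}
In the last step, the upper bound uses $\lambda>\frac12$. The lower bound uses $\sum_k\pr_q(t-X_k\in[0,1])\to1/\mathfrak m(q)$, from Lemma~\ref{lem:renewal}.

Fix an integer $j_0>\lambda$. Set $d_n=0$ for $n<j_0$, and $d_n=e_n-\E[e^{\zeta Y_1}e_{A_1};A_1\geq j_0]$ otherwise. The branching property gives $e_n=\E[e^{\zeta S(v_1)}e_{A_1}]$. Hence, for bounded $\zeta$,
$$|d_n|\leq C\,\E\big[R_{n,\lfloor t\rfloor}\,e^{CR}\,|e_{A_1}|\big]+C\,\pr(A_1<j_0).$$
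If $\Re\zeta\leq q+\varepsilon$, then $|e_j(\zeta)|\leq e_j(q+\varepsilon)\leq C(j+1)^{\lambda(q+\varepsilon)-1}$. By H\"older's inequality and \eqref{eq:negmom}, the first term is $O(n^{\lambda(q+\varepsilon)-4/3})$. The second is $O(n^{-a})$ for every $a<\frac12$. As $\lambda-1>-\frac12$, there is $\delta_1>0$, depending only on $q$, such that for small $\varepsilon$
\begin{equation}\label{eq:dn}
|d_n(\zeta)|\leq Cn^{\lambda-1-\delta_1}.
\end{equation}

Now let $\zeta=q+i\theta$. The $A_k$ are obtained by successive binomial thinnings, so iterating the definition of $d_n$ gives
$$e_n=\sum_{k\geq0}\E\big[e^{\zeta Y_k}d_{A_k}\big],\qquad n\geq j_0.$$
Indeed, the remainder after $k$ steps is at most $C_n\E e^{qY_k-j_0X_k}$, which tends to $0$. We insert Lemma~\ref{lem:renewal}, with $\delta\leq\delta_1$. If $B$ is binomial with mean $m>0$, then $\E|d_B|\leq Cm^{\lambda-1-\delta}$ by \eqref{eq:dn}; for $m\leq1$, use $\E[B^{j_0};B\geq j_0]\leq Cm^{j_0}$. So $\varrho_\theta$ contributes $O(n^{\lambda-1-\delta})$. The main term is a sum of beta integrals. With $\mu=\lambda(\zeta)-1$, it equals
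$$\frac1{\mathfrak m(\zeta)}\sum_{j=j_0}^nd_j\binom nj\int_0^\infty e^{(\mu-j)x}(1-e^{-x})^{n-j}\dd x=\frac{n!}{\mathfrak m(\zeta)\,\Gamma(n+1-\mu)}\sum_{j=j_0}^n\frac{\Gamma(j-\mu)}{j!}\,d_j .$$
By \eqref{eq:dn}, the last summand is $O(j^{-1-\delta_1/2})$ on a complex neighbourhood of $q$. The series therefore converges there, at a polynomial rate, to an analytic function. Since $n!/\Gamma(n+1-\mu)=n^\mu(1+O(1/n))$, the expansion follows. Positivity of $\Theta(q)$ comes from \eqref{eq:apriori}.
\end{proof}

Introduce the random measures $\sM_{n,q}=\sum_l\nu_n(l)^q\,\delta_{-\log\nu_n(l)}$ and the distribution function $F_n(y)=\E\,\sM_{n,1}((-\infty,y])$.

\begin{cor}\label{cor:fourier}
Let $I,J$ be bounded intervals. Uniformly in $x,y\in\R$, as $t\to\infty$,
\begin{align}
\sqrt t\,n^{\psi(q)}\,\E\,\sM_{n,q}(y+J)&=\frac{\Theta(q)|J|}{\sigma_q}\,\Phi'\Big(\frac{y-\psi'(q)t}{\sigma_q\sqrt t}\Big)+o(1),\label{eq:llt}\\
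\sqrt t\sum_k\pr_q\big(t-X_k\in I,\ Y_k-\lambda'(q)X_k\in y+J\big)&=\frac{|I||J|}{\mathfrak m(q)\sigma_q}\,\Phi'\Big(\frac y{\sigma_q\sqrt t}\Big)+o(1),\label{eq:green}\\
F_n(\gamma t+\sigma x\sqrt t)&=\Phi(x)-\frac{\Phi'(x)}{\sigma\sqrt t}\,P(x)+o(t^{-1/2}),\label{eq:edgeworth}
\end{align}
where $P(x)=-\Theta'(1)+\frac{\psi'''(1)}{6\sigma^2}(x^2-1)$. In \eqref{eq:green}, $t$ may tend to infinity through all real values.
\end{cor}

\begin{proof}
Consider the two positive measures evaluated at $y+J$ in \eqref{eq:llt} and \eqref{eq:green}, without the factor $\sqrt t$, and centre the first at $\psi'(q)t$. By Proposition~\ref{prop:annealed} and Lemma~\ref{lem:renewal}, their Fourier transforms have the form
$$\one_{|\theta|\leq\varepsilon}\,a(\theta)e^{tb(\theta)}+O(e^{-\delta t})$$
on every compact set, with $a,b$ analytic and $b(\theta)=-\sigma_q^2\theta^2/2+O(\theta^3)$. Fourier inversion gives the two local limit theorems for integrable test functions with compactly supported Fourier transform. One then sandwiches $\one_J$ between such functions.

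For \eqref{eq:edgeworth}, apply Esseen's smoothing inequality on $|\theta|\leq\theta_0$, as in \cite[XVI.4]{Fel71}. Since $|\log\nu_n(l)|\leq Ct$, the range $|\theta|\leq t^{-2}$ contributes $O(1/t)$. Elsewhere the error $O(e^{-\delta t})$ is negligible. Expanding $a(\theta)=\Theta(1-i\theta)$ to first order and $b(\theta)=-\psi(1-i\theta)-i\gamma\theta$ to third order gives \eqref{eq:edgeworth}, up to an error $C/(\theta_0\sqrt t)+o(t^{-1/2})$. Finally let $\theta_0\to\infty$.
\end{proof}

\section{Quenched fractal properties}\label{sec:quenched}

We now show that, for $q<q_*$, the randomness of $\sM_{n,q}$ comes from the first generations, through the variables
$$W_k(q)=\sum_{u\in\cU_k}e^{qY_u-\lambda(q)X_u},\qquad H_k=\sum_{u\in\cU_k}e^{Y_u-2X_u}\big((2-\gamma)X_u-Y_u\big).$$

\begin{prop}\label{prop:quenched}
Let $q<q_*$. The sequences $W_k(q)$ and $H_k$ converge in $L^1$. The limit $W(q)$ is almost surely positive, and the limit $H$ is not constant. If $y_n=\psi'(q)t+(x+o(1))\sigma_q\sqrt t$, then the following hold in $L^1$:
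\begin{itemize}
\item[(a)] $\sqrt t\,n^{\psi(q)}\sM_{n,q}(y_n+J)\to\Theta(q)W(q)|J|\Phi'(x)/\sigma_q$ for every bounded interval $J$;
\item[(b)] when $q=1$, $\sqrt t\,\big(\sM_{n,1}((-\infty,y_n])-F_n(y_n)\big)\to-H\,\Phi'(x)/\sigma$;
\item[(c)] $n^{\psi(q)}Z_n(q)\to\Theta(q)W(q)$.
\end{itemize}
\end{prop}

\begin{proof}
We treat (a) and (b) together, taking $J=(-\infty,0]$ in case (b).

\paragraph{Setup.} Put $t_n=1+\log(n+1)$ and $\Xi_n(y)=\sqrt{t_n}\,(n+1)^{\psi(q)}\sM_{n,q}(y+J)$. For $u\in\cU_k$, let $\nu_u$ be the mass of the leaves above $v_u$, and let $\ell_u=1+\log(1/\pi_u)$. Then
$$\Xi_n(y)=\sum_{u\in\cU_k}B_u\,\Xi^u_{n_u}(y+\log\nu_u),\qquad B_u=\nu_u^q\,\pi_u^{-\psi(q)}\sqrt{t_n/t_{n_u}},$$
where, given $\cG_k$, the $\Xi^u_{n_u}$ are independent copies of the $\Xi_{n_u}$. By \eqref{eq:mass}, $\nu_u$ lies between $\frac12\pi_u^2e^{S(v_u)}$ and $\pi_u^2e^{S(v_u)}$. Also $t_n/t_{n_u}\leq\ell_u$. Therefore
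$$B_u\leq C\ell_u\pi_u^{\lambda(q)}e^{qS(v_u)},\qquad|\log\nu_u|\leq2\ell_u .$$
Choose $p\in(1,2]$ satisfying \eqref{eq:rho} and $1-p+p\lambda(q)>\frac12$. Lemma~\ref{lem:first} and Jensen's inequality give
\begin{equation}\label{eq:B}
\E\sum_uB_u^p\to\rho^k,\qquad\E\Big(\sum_uB_u\ell_u^2\Big)^p\leq\E\sum_u\pi_u^{1-p}(B_u\ell_u^2)^p\leq C_k .
\end{equation}

\paragraph{Conditional means.} We claim that
\begin{equation}\label{eq:condmean}
\sup_{n,y}\big\|\E[\Xi_n(y)\mid\cG_k]-\E\,\Xi_n(y)\big\|_p\leq C_k .
\end{equation}
In case (a), this follows from \eqref{eq:B}, because $\E\,\Xi_n(y)$ is bounded by \eqref{eq:llt}. In case (b), since $\sum_u\nu_u=1$, the difference equals
\begin{equation}\label{eq:diff}
\sum_u\nu_u\sqrt{t_n}\,\big(F_{n_u}(y+\log\nu_u)-F_n(y)\big).
\end{equation}
By \eqref{eq:edgeworth}, $F_m$ is uniformly within $Ct_m^{-1/2}$ of the normal distribution function with mean $\gamma t_m$ and variance $\sigma^2t_m$, for all $m\geq0$. As $t_n-t_{n_u}=\ell_u-1$, each term of \eqref{eq:diff} is at most $C\nu_u\ell_u^2\leq CB_u\ell_u^2$ in absolute value. This proves \eqref{eq:condmean}.

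These bounds also let us apply Lemma~\ref{lem:first} at $y=y_n$. In case (a), \eqref{eq:llt} shows that $\E[\Xi_n(y_n)\mid\cG_k]$ tends in $L^1$ to $\Theta(q)W_k(q)|J|\Phi'(x)/\sigma_q$. In case (b), \eqref{eq:edgeworth} shows that the term $u$ of \eqref{eq:diff} tends to $e^{Y_u-2X_u}(Y_u-2X_u+\gamma X_u)\Phi'(x)/\sigma$. So \eqref{eq:diff} tends in $L^1$ to $-H_k\Phi'(x)/\sigma$.

\paragraph{Contraction.} Let $\Delta_n=\sup_y\|\Xi_n(y)-\E\,\Xi_n(y)\|_p<\infty$. The von Bahr--Esseen inequality states that $\E|\sum\eta_i|^p\leq2\sum\E|\eta_i|^p$ for independent centred variables $\eta_i$. Applied given $\cG_k$, it yields
\begin{equation}\label{eq:vbe}
\big\|\Xi_n(y)-\E[\Xi_n(y)\mid\cG_k]\big\|_p\leq\Big(2\,\E\sum_uB_u^p\Big)^{1/p}\max_{m\leq n}\Delta_m .
\end{equation}
For one large $k$ and all large $n$, we get $\Delta_n\leq C_k+\frac12\max_{m\leq n}\Delta_m$. Hence $(\Delta_n)$ is bounded. For every $k$, the right side of \eqref{eq:vbe} then has upper limit at most $C\rho^{k/p}$. Together with the convergence of the conditional means, this shows that $W_k(q)$ and $H_k$ are Cauchy in $L^1$, and proves (a) and (b). The proof of (c) is that of (a), with $J=\R$ and without the square roots.

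\paragraph{The limits.} We have $\E W(q)=1$, and $W(q)$ is a positive linear combination of at least two independent copies of itself. So $\pr(W(q)=0)\leq\pr(W(q)=0)^2<1$, which forces $\pr(W(q)=0)=0$.

The proof of (b) shows that $\E H=0$ and $\E[H\mid\cG_1]=H_1$. In $H_1$, the weights $e^{Y_u-2X_u}$ sum to $1$ by Lemma~\ref{lem:first}, and the brackets are at least $-4$. With positive probability, the initial block almost immediately splits nearly evenly, and so do its two halves. Four blocks of $\cU_1$ then have both $X_u$ and $Y_u$ as close to $\log4$ as we wish. They carry almost all the weight, and their brackets are close to $(1-\gamma)\log4>0$. Hence $\pr(H_1>0)>0$, and $H$ is not constant.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:spectrum}]
The first assertion is (c). The number of leaves considered in the second is
$$n^{qs}\int_{[-\log b,-\log a]}e^{qy}\,\sM_{n,q}(st+\dd y).$$
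Approximate $e^{qy}$ from above and below by step functions, and apply (a) with $x=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:support}]
Let $y_n=\gamma t+\sigma x\sqrt t$ and fix $b\in\R$. By (b) and \eqref{eq:edgeworth},
\begin{equation}\label{eq:quantile}
\sqrt t\,\big(\sM_{n,1}((-\infty,y_n+b])-\eta\big)\xrightarrow{\ \pr\ }\frac{\Phi'(x)}\sigma\big(b-H-P(x)\big).
\end{equation}
This contains the second assertion. Next let $\mathcal N_n(y)=\#\{l:\nu_n(l)\geq e^{-y}\}=\int_{(-\infty,y]}e^{y'}\sM_{n,1}(\dd y')$. Since $Z_n(1)=1$, we have $\Theta(1)=W(1)=1$. Use (a) on $[y_n-K,y_n+b]$, bound the mean of the remaining part by \eqref{eq:llt}, and let $K\to\infty$. This gives
\begin{equation}\label{eq:count}
\sqrt t\,e^{-y_n}\mathcal N_n(y_n+b)\xrightarrow{\ \pr\ }e^b\,\Phi'(x)/\sigma .
\end{equation}
An optimal set consists of the heaviest leaves. So $N_n(\eta)\leq\mathcal N_n(y)$ if and only if $\sM_{n,1}((-\infty,y])\geq\eta$. Applying \eqref{eq:quantile} and \eqref{eq:count} on finer and longer finite grids of values of $b$, we obtain
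$$\sqrt t\,e^{-y_n}N_n(\eta)\xrightarrow{\ \pr\ }e^{H+P(x)}\,\Phi'(x)/\sigma=\mathcal Ze^{-\omega x^2},\qquad\text{where }\mathcal Z=\frac{e^{H+P(0)}}{\sigma\sqrt{2\pi}}.$$
This proves the first assertion.
\end{proof}

\section{The heaviest leaves}\label{sec:max}

From now on $q=q_*$ and $\lambda=\lambda(q_*)>2$. Put $V_u=\lambda X_u-qY_u$ and $V_k=\lambda X_k-qY_k$. By Lemma~\ref{lem:exponents}, $V_k=-q(Y_k-\lambda'(q)X_k)$ is centred under $\pr_q$. On the first $k$ steps, $\pr$ has density $e^{V_k-X_k}$ with respect to $\pr_q$. For a vertex $v$ of $\tau_n$, set
$$\sV(v)=\lambda\log\frac{n+1}{n_v+1}-qS(v),\qquad\text{and let}\quad a_n=\tfrac32\log\log(n+3).$$
The function $\sV$ is additive along ancestral lines. By \eqref{eq:mass}, uniformly over the leaves $l$,
\begin{equation}\label{eq:translate}
\big(2\,n^{s_*}t^{3/(2q)}\nu_n(l)\big)^q=(1+o(1))\,e^{-(\sV(l)-a_n)} .
\end{equation}
We must therefore study the smallest values of $\sV$. As in \cite{Aid13}, we start with the tail
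$$T_n(z)=\pr\big(\min_l\sV(l)\leq a_n-z\big).$$

\subsection{The path towards a heavy leaf}

For $t>0$ and $z,b\geq0$, define an event and a measure on $\R^2$ by
$$\cB_k(z,b)=\{z+V_i\geq b\,\one_{X_i>t/2}\ \ \forall i\leq k\},\qquad G_{t,z,b}=\sum_k\pr_q\big(\cB_k(z,b),\ (t-X_k,\,z+V_k-b)\in\cdot\,\big).$$
The following ballot estimate is proved in the Appendix.

\begin{lem}\label{lem:ballot}
(a) For $0\leq r\leq t/4$ and $v\geq0$, we have $G_{t,z,b}([r,r+1]\times[v,v+1])\leq C(1+z)(1+v)t^{-3/2}$.

(b) There are positive non-decreasing functions $h,\hat h$ on $[0,\infty)$, with $h(z)\sim z$ at infinity, such that for fixed $z$ and $b=O(\log t)$, the measure $t^{3/2}G_{t,z,b}$ converges vaguely on $[0,\infty)^2$ to $h(z)\hat h(v)\,\dd r\,\dd v$.
\end{lem}

We first deduce that, for all real $t>0$ and $z,b,m\geq0$,
\begin{equation}\label{eq:F}
e^t\,\pr\big(\cB_\kappa(z,b),\ z+V_\kappa+\lambda(t-X_\kappa)\leq b+m\big)\leq C(1+z)(1+m)^2\,t^{-3/2}e^{b+m-z}.
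\end{equation}
Indeed, decompose according to $\kappa=k$, put $r=t-X_k$ and pass to $\pr_q$. The weight $e^{V_k+r}\bar F(r)$ is at most $e^{b+m-z-r}$ on the event, because $\lambda>2$. Use Lemma~\ref{lem:ballot}(a) for $r\leq t/4$, and bound the mass of each further unit strip by $1$. The same proof gains a factor $e^{-r_0/2}$ if we add the condition $t-X_\kappa>r_0$.

Given $z\geq0$, call a leaf $l$ \emph{low} if $\sV(l)\leq a_n-z+1$. By Lemma~\ref{lem:compare},
\begin{equation}\label{eq:low}
0\text{ is low}\quad\Longrightarrow\quad z+V_\kappa+\lambda(t-X_\kappa)\leq a_n+1+qR .
\end{equation}
For $L\geq0$, call a leaf \emph{$L$-good} if the sequence of blocks containing it satisfies $\cB_\kappa(z,(a_n-L)_+)$. The next lemma adapts the argument of \cite[Section 3.1]{Aid13}.

\begin{lem}\label{lem:barrier}
The probability that some low leaf is not $L$-good is at most $e^{-z}+C(1+z)e^{-z-L/5}$.
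\end{lem}

\begin{proof}
By \eqref{eq:mto} at the first passage below $-z$, the probability that some block has $z+V_u<0$ is at most $e^{-z}$. Outside this event, consider a low leaf that is not $L$-good. Along its blocks, the minimum of $z+V_i$ over $t/2<X_i\leq t$ lies in $[b,a_n-L')$, where $b=(a_n-L'-1)_+$, for some $L'\in\{L,L+1,\dots\}$. Let $u$ be the block attaining it, and put $j=\lfloor t-X_u\rfloor\leq t/2$.

For given $L'$ and $j$, the expected number of blocks with such an ancestral path is at most
\begin{equation}\label{eq:blocks}
e^{a_n-L'-z}\,G_{t,z,b}([j,j+1]\times[0,1])\leq C(1+z)e^{-z-L'}\log(j+2).
\end{equation}
For $j\leq t/4$, this is Lemma~\ref{lem:ballot}(a). For $j>t/4$, bound the $G$-mass by $G_{t-j,z,0}([0,1]\times[b,b+1])$ and use $1+b\leq C\log(j+2)$. Summing \eqref{eq:blocks} over $j\leq e^{L'/2}$ gives at most $C(1+z)e^{-z}(1+L')e^{-L'/2}$.

For $j>e^{L'/2}$ we count leaves instead, which amounts to multiplying by $n+1$ the probability for the leaf $0$. After $u$, its walk stays above $V_u$ until time $\kappa$, and \eqref{eq:low} holds. Condition on $U$, use the Markov property at $u$, and apply \eqref{eq:F} with $(t-X_u,0,0,L'+2+qR)$ in place of $(t,z,b,m)$. After integrating over $U$, this multiplies \eqref{eq:blocks} by $C(1+L')^2e^{L'}j^{-3/2}$. The sum over $j>e^{L'/2}$ is at most $C(1+z)e^{-z}(1+L')^3e^{-L'/4}$. It remains to sum over $L'$.
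\end{proof}

Take $L=0$, and count the good low leaves by \eqref{eq:F} and \eqref{eq:low}. We get $T_n(z)\leq C(1+z)e^{-z}$ for $z\geq0$. In particular,
\begin{equation}\label{eq:tail}
T_n(z)\leq Ce^{-3z/4}\qquad\text{for all }n\geq0\text{ and }z\in\R .
\end{equation}

We next show that the low leaves form a single small cluster. Fix $z,L$ and take $n$ so large that $a_n>L$. Set
$$\cE=\cB_\kappa(z,a_n-L)\cap\{z+V_\kappa+\lambda(t-X_\kappa)\leq a_n+1+2qR\}.$$
This event is determined by $(\xi,U)$, and \eqref{eq:F} gives
\begin{equation}\label{eq:E}
n\,\pr(\cE\mid U)\leq C_L(1+z)e^{-z}e^{CR}.
\end{equation}
Let $\cP_K$ be the event that either $R_{n,K}>e^{-K/6}$, or some low leaf branches off the spine at a vertex with at least $e^{K-1}$ leaves above it.

\begin{lem}\label{lem:cluster}
For $K\geq2$, we have $\limsup_nn\,\pr(\cE\cap\cP_K)\leq C_Le^{-z}(1+zK^{-1/8})$.
\end{lem}

\begin{proof}
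The three events $R_{n,K}>e^{-K/6}$, $R>K/2-2$ and $t-X_\kappa>K/2$ contribute at most $C_L(1+z)e^{-z-K/12}$. For the first two, use \eqref{eq:E}, Lemma~\ref{lem:compare} and Cauchy--Schwarz. For the third, use the remark after \eqref{eq:F}. Outside them, Lemma~\ref{lem:compare} shows that a spine vertex with at least $e^{K-1}$ leaves lies between $v_k$ (included) and $v_{k+1}$ (excluded), for some $k$ with $t-X_k>K/2$.

Let $v$ be the root of a subtree hanging off this part of the spine, and put $\pi=(n_v+1)/(A_k+1)$. Since $S(v)\leq S(v_{k+1})+\log3$, Lemma~\ref{lem:compare} gives
$$\sV(v)\geq V_k+\lambda\log(1/\pi)-C(1+R),\qquad1+t-X_k\leq C(1+R)\big(1+\log(1/\pi)\big)\log(n_v+3).$$
Given $(\xi,U)$, this subtree contains a low leaf with probability $T_{n_v}(\sV(v)+a_{n_v}-a_n+z-1)$. By \eqref{eq:tail} and $3\lambda/4>1$, this is at most $Ce^{CR}\,\pi\,\Upsilon_k$, where
$$\Upsilon_k=(1+t-X_k)^{-9/8}e^{-\frac34(z+V_k-a_n)}.$$
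For a given $k$, the proportions $\pi$ sum to at most $1$. It thus remains to bound $n\E[e^{CR}\sum_k\Upsilon_k;\cE]$, the sum being over $t-X_k>K/2$.

If $X_k>t/2$, then $\Upsilon_k\leq e^L(1+t-X_k)^{-9/8}$ on $\cE$. These terms sum to at most $C_LK^{-1/8}$, and \eqref{eq:E} applies.

If $X_k\leq t/2$, then $\Upsilon_k\leq Ce^{-\frac34(z+V_k)}$. Use the Markov property at $k$, and \eqref{eq:F} with $(t-X_k,z+V_k,a_n-L,L+1+2qR)$ in place of $(t,z,b,m)$; this only weakens the barrier. These terms contribute at most
$$C_Le^{-z}\sum_k\E_q\Big[(1+z+V_k)e^{-\frac34(z+V_k)};\ \min_{i\leq k}V_i\geq-z\Big].$$
The walk $z+V$ visits $[j,j+1]$ at most $C(1+j)^2$ times on average before becoming negative. To see this, restart it at its first visit and sum Lemma~\ref{lem:ballot}(a), with $b=r=0$, over integers $t\geq1$. The last series is therefore bounded uniformly in $z$.
\end{proof}

\subsection{Tail asymptotics}

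Let $\phi=\sum_i\theta_i\one_{(-\infty,x_i]}$ be a finite sum, with $x_i\leq0$ and $\theta_i\in(0,\infty]$. Set
$$T_n^\phi(z)=\E\Big[1-\exp\Big(-\sum_l\phi(\sV(l)-a_n+z)\Big)\Big].$$
This is non-increasing in $z$ and at most $T_n(z)$, with equality for $\phi_\infty=\infty\cdot\one_{(-\infty,0]}$.

\begin{prop}\label{prop:tail}
There is $c_\phi\in[0,\infty)$ such that $\lim_{z\to\infty}\limsup_n|z^{-1}e^zT_n^\phi(z)-c_\phi|=0$. Moreover $c_{\phi_\infty}>0$, and $c_\phi\to0$ as $\sum_i\theta_i\to0$.
\end{prop}

\begin{proof}
For a tree $\tau$ containing the leaf $0$, put
$$\Psi(\tau,y)=\frac{\one\{0\text{ maximises }S_\tau\}}{\#\{\text{leaves maximising }S_\tau\}}\Big(1-\exp\Big(-\sum_{l\in\tau}\phi(y-qS_\tau(l))\Big)\Big).$$
It vanishes unless $qS_\tau(0)\geq y$. By exchangeability,
\begin{equation}\label{eq:Tphi}
T_n^\phi(z)=(n+1)\,\E\big[\Psi(\tau_n,\lambda\log(n+1)-a_n+z)\big].
\end{equation}
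Let $\tau'$ be the subtree rooted at $v_{\kappa_K}$. We compare \eqref{eq:Tphi} with
$$Q_n=(n+1)\,\E\big[\Psi(\tau',\lambda t-qY_{\kappa_K}-a_n+z);\ \cB_\kappa(z,a_n-L)\big].$$

\paragraph{Localisation.} Take $K$ so large that $\varepsilon_K:=2qe^{-K/6}\leq1$. Let $I$ be the integrand of $Q_n$, and let $I_\pm$ be that of \eqref{eq:Tphi} at $z\pm\varepsilon_K$. Write $\cB=\cB_\kappa(z,a_n-L)$. On $\cB$, all three vanish outside $\cE$, by Lemma~\ref{lem:compare}.

Outside $\cP_K$, the tree $\tau'$ has at least $e^{K-1}$ leaves, so it contains every low leaf. For large $n$, its leaves also satisfy $|\sV(l)-(\lambda t-qY_{\kappa_K}-qS_{\tau'}(l))|\leq\varepsilon_K$. If one of the three integrands is non-zero, then $0$ is low, so $\tau_n$ and $\tau'$ have the same maximising leaves. Hence $I_+\leq I\leq I_-$ on $\cB\setminus\cP_K$.

Finally, by exchangeability, $(n+1)\E[I_+;\cB^c]$ is at most the probability in Lemma~\ref{lem:barrier}. With Lemma~\ref{lem:cluster}, we obtain for large $n$
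\begin{equation}\label{eq:sandwich}
T_n^\phi(z+\varepsilon_K)-\mathrm{err}\leq Q_n\leq T_n^\phi(z-\varepsilon_K)+\mathrm{err},\qquad\mathrm{err}=e^{-z}\big(C_L+C_LzK^{-1/8}+Cze^{-L/5}\big).
\end{equation}

\paragraph{Convergence of $Q_n$.} Decompose according to $\kappa_K=k$, and put $r=t-X_k$ and $v=z+V_k-a_n+L$. By the branching property, the part $r\leq t/4$ of $Q_n$ equals
$$\frac{n+1}n\,e^{a_n-z}\int_{r\leq t/4}f_n\,\dd G_{t,z,a_n-L},$$
where
$$f_n(r,v)=\one_{r\geq K}\,e^{r+v-L}\,\E\big[\Psi(\tau_B,\lambda r+v-L);\ X_1>r-K,\ v+V_i\geq0\text{ whenever }X_i\leq r\big].$$
Here $B$ is binomial with parameters $(n,e^r/n)$ and is independent of $\Pi$.

In $\tau_B$ we have $S(0)\leq4+R_{B,0}+\log w(A_1)$. Given $\xi$, on $\{X_1>r-K\}$, the size $A_1$ is binomial with mean at most $e^K$. Thus $\E[e^{2qS(0)};X_1>r-K]\leq C_K$, and Markov's inequality gives
$$f_n(r,v)\leq C_{K,L}\,e^{-r-v}.$$
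This bound does not use the barrier and holds for all real $v$. Since $v\geq-a_n$ on $\cB$, it shows that the part $r>t/4$ of $Q_n$ tends to $0$. With Lemma~\ref{lem:ballot}(a), it also lets us restrict the integral to a compact set.

By Poisson approximation, $f_n$ converges locally uniformly to the function $f_\infty$ obtained by taking $B$ Poisson with mean $e^r$. For a fixed value of $B$ and a fixed realisation of $\Pi$, the integrand is continuous in $(r,v)$ outside countably many lines. By Fubini's theorem, $f_\infty$ is continuous almost everywhere. Lemma~\ref{lem:ballot}(b) now gives
$$Q_n\longrightarrow h(z)e^{-z}c_{K,L},\qquad c_{K,L}=\iint_{[0,\infty)^2}f_\infty(r,v)\hat h(v)\,\dd r\,\dd v .$$

\paragraph{Conclusion.} Let $\overline c=\limsup_z\limsup_nz^{-1}e^zT_n^\phi(z)<\infty$, and define $\underline c$ with lower limits. Since $c_{K,L}$ does not depend on $z$, \eqref{eq:sandwich} yields
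$$e^{-\varepsilon_K}\overline c\leq e^{\varepsilon_K}\underline c+C_LK^{-1/8}+Ce^{-L/5}.$$
Letting $K\to\infty$ and then $L\to\infty$ gives $\overline c=\underline c=:c_\phi$. Lemma~\ref{lem:barrier} and \eqref{eq:E} also give $c_\phi\leq C_L\sum_i\theta_i+Ce^{-L/5}$, which proves the last claim.

For positivity, choose $R_0$ with $\pr(R\leq R_0)\geq\frac12$ for all $n$, and put $L=qR_0+2\lambda+1$. On
$$\cE_0=\cB\cap\{R\leq R_0,\ t-X_\kappa\leq1,\ z+V_\kappa\leq a_n-L+1\}\subset\cE$$
we have $\sV(0)\leq a_n-z$. Moreover $n\pr(\cE_0)\geq\frac12e^{a_n-L-z}G_{t,z,a_n-L}([0,1]^2)$, and the right side tends to a fixed positive multiple of $h(z)e^{-z}$. Outside $\cP_K$ there are at most $e^K$ low leaves. By exchangeability, $T_n(z)\geq e^{-K}n\,\pr(\cE_0\setminus\cP_K)$. Taking $K$ large in Lemma~\ref{lem:cluster} gives $c_{\phi_\infty}>0$.
\end{proof}

\subsection{Convergence in law}

By \eqref{eq:mto}, we have $\E\sum_{\cU_1}e^{-V_u}=1$ and $\E\sum_{\cU_1}V_ue^{-V_u}=0$. The sum $\sum_{\cU_1}(1+V_u^2)e^{-V_u}$ is bounded by $C\sum_{\cU_1}e^{-X_u}=C$, and there is no extinction. Under these conditions it is known that, almost surely,
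\begin{equation}\label{eq:D}
\sum_{u\in\cU_k}e^{-V_u}\longrightarrow0,\qquad\sum_{u\in\cU_k}V_ue^{-V_u}\longrightarrow D\in(0,\infty).
\end{equation}
See \cite{BK04}, and \cite[Section 1 and Appendix]{Aid13}, where infinitely many children are allowed. In particular, $\min_{\cU_k}V_u\to\infty$.

\begin{proof}[Proof of Theorem~\ref{thm:max}]
Fix $x\in\R$ and $\phi$ as above. The branching property gives
\begin{equation}\label{eq:product}
\E\Big[e^{-\sum_l\phi(\sV(l)-a_n-x)}\,\Big|\,\cG_k\Big]=\prod_{u\in\cU_k:\,\pi_u>0}\big(1-T^\phi_{n_u}(z_u)\big),\qquad z_u=\sV(v_u)+a_{n_u}-a_n-x .
\end{equation}
We have $e^{-3z_u/4}\leq C_x\pi_ue^{qS(v_u)}$. By Lemma~\ref{lem:first}, every subsequence has a further subsequence along which, almost surely and for every $k$, all $n_u$ tend to infinity and $(e^{-3z_u/4})_u$ converges to $(e^{-3(V_u-x)/4})_u$ in $\ell^1(\cU_k)$.

Fix $\varepsilon>0$. Proposition~\ref{prop:tail} and the monotonicity of $T_n^\phi$ control each factor of \eqref{eq:product}, while \eqref{eq:tail} controls the tail of the product. So, when $\min_{\cU_k}V_u-x$ exceeds a constant depending on $\varepsilon$, the limit points of \eqref{eq:product} lie between the two numbers
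$$\exp\Big(-(c_\phi\pm\varepsilon)\sum_{u\in\cU_k}(V_u-x)e^{x-V_u}\Big).$$
Take expectations, let $k\to\infty$ using \eqref{eq:D}, and then let $\varepsilon\to0$. We get
$$\E\Big[e^{-\sum_l\phi(\sV(l)-a_n-x)}\Big]\longrightarrow\E\big[\exp(-c_\phi De^x)\big].$$
For $\phi=\phi_\infty$, this and \eqref{eq:translate} give the law of the maximum, with $c_*=2^{-q}c_{\phi_\infty}$. For finite $\theta_i$, it gives the convergence of all joint Laplace transforms of the counts $\#\{l:\sV(l)-a_n\leq y\}$, $y\in\R$. The limits tend to $1$ as $\sum\theta_i\to0$, so these counts converge jointly in law to finite variables. This proves the convergence of the point process.
\end{proof}

\section*{Appendix: proof of Lemma~\ref{lem:ballot}}

We work under $\pr_q$ and use the classical method of cutting a path in three. For a non-degenerate centred walk with finite variance, the following facts are standard \cite[Lemmas 2.1 and 2.3]{AGKV05}. The probability of $\{\min_{i\leq k}V_i\geq-z\}$ is at most $C(1+z)k^{-1/2}$. For fixed $z\geq0$, it is equivalent to $k^{-1/2}$ times a positive, non-decreasing, asymptotically linear function of $z$. Conditioned on this event, the rescaled walk converges to a Brownian meander.

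Let $k(s)$ be the first $k$ with $X_k>s$. For every $\varepsilon>0$, it lies within $\varepsilon s$ of $s/\mathfrak m(q)$, except with exponentially small probability. Comparing with these deterministic times, we get
\begin{equation}\label{eq:meander}
\pr_q\Big(\min_{i\leq k(s)}V_i\geq-z\Big)\leq\frac{C(1+z)}{\sqrt s},\qquad\sqrt s\ \pr_q\Big(\min_{i\leq k(s)}V_i\geq-z,\ \frac{V_{k(s)}}{\sqrt s}\in\dd x\Big)\to h_+(z)\mathsf r(x)\dd x
\end{equation}
weakly. Here $\mathsf r$ is a Rayleigh density and $h_+$ has the three properties above. The same holds for $-V$, with a function $h_-$.

Let $\mathbf N$ be the measure on finite paths obtained by summing over $k$ the laws of the first $k$ steps. Call the total $X$-increment of a path its \emph{length}. Paths of length at most $t$ have at most $t$ steps. Those containing a step longer than $t^{1/4}$ have mass $O(t^{-10})$, and we disregard them. Cut off the shortest initial piece and the shortest final piece of length greater than $s$. On paths where these do not overlap, $\mathbf N$ is the product of three measures: the law of the walk stopped at $k(s)$, the measure $\mathbf N$ for the middle piece, and the law of the walk stopped at $k(s)$ for the final piece with its steps read backwards.

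\paragraph{Proof of (a).} For bounded $t$ the claim is trivial, since the left side is at most $1$. For large $t$, take $s=t/5$. The initial piece must stay above $-z$. The final piece lies in $\{X>t/2\}$, so its backward partial sums must stay below $v+1$. Given these two pieces, the middle one has length at least $t/4$ and must end in a prescribed unit square. By \eqref{eq:meander} and \eqref{eq:green}, the three factors are at most $C(1+z)t^{-1/2}$, $C(1+v)t^{-1/2}$ and $Ct^{-1/2}$.

\paragraph{Proof of (b).} Consider a bounded rectangle $I\times J$ in $[0,\infty)^2$, with $J=[v_1,v_2]$, and take $s=(1-\varepsilon)t/2$. On the initial piece, the barrier condition is exactly that of \eqref{eq:meander}. On the final piece, it holds if the backward sums stay below $v_1$, and only if they stay below $v_2$.

Suppose the outer pieces have $V$-increments $x\sqrt s$ and $-y\sqrt s$. The middle piece must then end in a rectangle with sides $|I|$ and $|J|$, located at $(\varepsilon t+O(t^{1/4}),\,(y-x)\sqrt s+O(\log t))$. If we ignore its barrier, \eqref{eq:green} shows that its mass is
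$$s^{-1/2}\big(|I||J|\,\mathfrak m(q)^{-1}\mathsf g_\varepsilon(y-x)+o(1)\big),$$
uniformly in $x,y$, where $\mathsf g_\varepsilon$ is a centred Gaussian density with variance of order $\varepsilon$. Integrate using \eqref{eq:meander} and let $\varepsilon\to0$. With $c_0=2^{3/2}\mathfrak m(q)^{-1}\int\mathsf r^2$, we obtain
$$\limsup_{t\to\infty}t^{3/2}G_{t,z,b}(I\times J)\leq c_0\,h_+(z)h_-(v_2)|I||J| .$$

For the lower bound, restrict to $x,y\geq x_0>0$. A middle piece that violates the barrier has a point at least $x_0\sqrt s/2$ below both of its endpoints. This point belongs to its shortest initial part, or to its shortest final part, of length greater than $2\varepsilon t/3$. Such a part has at most $\varepsilon t$ steps, so by Kolmogorov's inequality the fluctuation has probability at most $C\varepsilon/x_0^2$. The rest of the middle piece has length at least $\varepsilon t/4$ and contributes a factor $C(\varepsilon t)^{-1/2}$, by \eqref{eq:green}. The middle pieces to be removed thus have mass at most $C\sqrt\varepsilon\,x_0^{-2}t^{-1/2}$. Letting $t\to\infty$, then $\varepsilon\to0$, then $x_0\to0$ gives the lower bound $c_0h_+(z)h_-(v_1)|I||J|$.

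Since $h_-$ is monotone, subdividing $J$ shows that the limit is $c_0h_+(z)|I|\int_Jh_-$. We take for $h$ and $\hat h$ suitable multiples of $h_+$ and $h_-$. \qed

\end{document}
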